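# Glue, sort, and pair: a short proof that functional distortion bounds the bottleneck distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Ge and Wang proved that the functional distortion distance between two Reeb graphs bounds the bottleneck distance between their persistence diagrams, with constant 1 for branches and constant 3 for loops. We give a short, self-contained proof of both bounds, with the optimal constant 2 in place of 3. For loops, we glue the two cycle spaces along the given maps, sort the loops of one graph by their bottoms, and sort those of the other by their tops. The Jordan–Hölder pairing of the two lists then gives the required matching. The same pairing handles branches. The proof uses no stability theorem, no theory of zigzag or multiparameter modules, and no theorem on matchings in graphs.

## 1. The theorem

### Definitions

A *Reeb graph* $(X,f)$ is a finite graph $X$ with a continuous function $f\colon X\to\mathbb R$ that is strictly monotone on each edge. We assume neither connectedness nor genericity. Write $X_{\le t}$ and $X_{\ge t}$ for the sublevel and superlevel sets. All vector spaces and homology groups are over $\mathbb F_2$, as in [BGW].

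The ordinary diagram $\mathrm{Dg}_0(f)$ is the persistence diagram of $t\mapsto H_0(X_{\le t})$. The extended diagram $\mathrm{ExDg}_1(f)$ [CEH] comes from the sequence

$$H_1(X_{\le t})\longrightarrow H_1(X)\longrightarrow H_1(X,X_{\ge s}),$$

in which first $t$ increases and then $s$ decreases. It records a bar $[a,b]$ for each class that is born at $t=b$ and dies at $s=a$.

An *$(r,\ell)$-matching* between two diagrams is a partial matching of their bars with two properties:

- corresponding endpoints of matched bars differ by at most $r$;
- unmatched bars have length at most $\ell$.

We use the convention $|\infty-\infty|=0$. The *bottleneck distance* $d_B$ is the infimum of the $r$ for which an $(r,2r)$-matching exists.

Let $d_f(x,x')$ be the infimum of $\max_\pi f-\min_\pi f$ over paths $\pi$ from $x$ to $x'$. The *functional distortion distance* between $(X,f)$ and $(Y,g)$ is

$$d_{FD}=\inf_{\varphi,\psi}\ \max\Big\{\|f-g\varphi\|_\infty,\ \|g-f\psi\|_\infty,\ \sup\tfrac12\,|d_f(x,x')-d_g(y,y')|\Big\}.$$

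Here $\varphi\colon X\to Y$ and $\psi\colon Y\to X$ are continuous. In the supremum, $(x,y)$ and $(x',y')$ range over all pairs of the form $(x,\varphi x)$ or $(\psi y,y)$.

> **Theorem.** For any Reeb graphs $(X,f)$ and $(Y,g)$,
> $$d_B(\mathrm{Dg}_0(f),\mathrm{Dg}_0(g))\le d_{FD},\qquad d_B(\mathrm{Dg}_0(-f),\mathrm{Dg}_0(-g))\le d_{FD},$$
> $$d_B(\mathrm{ExDg}_1(f),\mathrm{ExDg}_1(g))\le 2\,d_{FD}.$$

### Previous results

With 3 in place of 2, this is the main result of Bauer, Ge and Wang [BGW, Theorems 4.2 and 4.3].

Later work used the interleaving distance $d_I$ of [dSMP], which satisfies $d_I\le d_{FD}$ by Bauer, Munch and Wang [BMW]. Botnan and Lesnick [BoL] bounded the bottleneck distance by $5d_I$, using block-decomposable two-parameter modules. Bjerkevik [Bj] obtained the optimal bound $2d_I$ by an argument based on Hall's marriage theorem. His is the simplest earlier matching argument for loops that I know. Pegoraro, Conforti and Carrière [PCC] recently also proved the bound $2d_I$, with constant 1 for the parts of the diagram other than loops.

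### What is new

The inequalities are known, and the contribution here is the proof. It has two new ingredients.

1. **Gluing.** We impose the relations $z=\varphi z$ and $w=\psi w$ on the two cycle spaces. This replaces two approximately inverse maps by two spanning lists in one vector space.
2. **A matching lemma for spanning lists** (Lemma 3). The lists may be linearly dependent. The lemma matches the relevant vectors on both sides at once, by an explicit rule.

Sections 2–4 contain the complete proof. Section 5 shows that the constant 2 is optimal and that the same proof gives the bounds for $d_I$. Section 6 compares the proof with earlier ones and credits the ideas it shares with them.

### What we use about $d_{FD}$

Call continuous maps $\varphi\colon X\to Y$ and $\psi\colon Y\to X$ a *$\delta$-pair* if the following hold.

- **(P1)** $\|f-g\varphi\|_\infty\le\delta$ and $\|g-f\psi\|_\infty\le\delta$.
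- **(P2)** Each $x\in X$ is joined to $\psi\varphi x$ by a path on which $|f-f(x)|\le2\delta$. Each $y\in Y$ is joined to $\varphi\psi y$ by a path on which $|g-g(y)|\le 2\delta$.

A $\delta$-pair exists for every $\delta>d_{FD}$. Indeed, choose maps for which the maximum in the definition is less than $\delta$. Comparing the pairs $(x,\varphi x)$ and $(\psi\varphi x,\varphi x)$ gives $d_f(x,\psi\varphi x)<2\delta$, and the same argument applies in $Y$.

A $\delta$-pair for $f,g$ is also one for $-f,-g$. The theorem therefore follows from the next statement by letting $\delta$ decrease to $d_{FD}$.

> **Proposition.** If a $\delta$-pair exists, then
>
> (a) there is a $(\delta,4\delta)$-matching between $\mathrm{ExDg}_1(f)$ and $\mathrm{ExDg}_1(g)$;
>
> (b) there is a $(\delta,2\delta)$-matching between $\mathrm{Dg}_0(f)$ and $\mathrm{Dg}_0(g)$.

## 2. Pairing two lists

Let $u_1,\dots,u_m$ and $v_1,\dots,v_n$ be lists of vectors with the same span. Put $U_i=\operatorname{span}(u_1,\dots,u_i)$ and $V_j=\operatorname{span}(v_1,\dots,v_j)$, with $U_0=V_0=0$. Call $i$ and $j$ *partners* if

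$$u_i\equiv v_j\not\equiv 0\pmod{U_{i-1}+V_{j-1}}.\tag{1}$$

This is the classical Jordan–Hölder pairing. The first two lemmas are standard, and we include their proofs for completeness.

**Lemma 1.** *The index $i$ has exactly one partner if $u_i\notin U_{i-1}$, and none otherwise. The same holds with the lists exchanged.*

*Proof.* Over $\mathbb F_2$, condition (1) says exactly that $u_i$ lies in $U_{i-1}+V_j$ but not in $U_{i-1}+V_{j-1}$. As $j$ goes from $0$ to $n$, the space $U_{i-1}+V_j$ grows from $U_{i-1}$ to the whole span. This proves the first claim. The second follows because (1) is symmetric. ∎

A *label* is a point $p=(p^1,p^2)\in(\mathbb R\cup\{\infty\})^2$. Labels are compared coordinatewise, and $p+\delta$ means $(p^1+\delta,p^2+\delta)$.

A *filtration* of a finite-dimensional space $E$ is an increasing family of subspaces $(F_t)_{t\in\mathbb R}$ that is zero for sufficiently negative $t$ and is right-continuous. The latter means that, for each $t$, we have $F_{t+\varepsilon}=F_t$ for small $\varepsilon>0$. We set $F_\infty=E$.

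**Lemma 2 (adapted basis).** *For any two filtrations $F,G$ of $E$, there is a basis $(e_i)$ of $E$ with labels $p_i$ such that*

$$F_s\cap G_t=\operatorname{span}\{e_i: p_i\le(s,t)\}\qquad\text{for all }s,t\in\mathbb R\cup\{\infty\}.$$

*Proof.* Choose ordered bases $(u_i)$ and $(v_j)$ such that every $F_s$ is some $U_i$ and every $G_t$ is some $V_j$. By Lemma 1, the pairing is a bijection. For partners $i,j$, condition (1) lets us choose

$$e_i\in(u_i+U_{i-1})\cap(v_j+V_{j-1}).$$

These vectors arise from either basis by a unitriangular change, up to reordering. So they form a basis, and each $F_s$ and each $G_t$ is spanned by a subset of it. Label $e_i$ by the times at which it enters $F$ and $G$. ∎

Call a member of a list *indispensable* if it is not in the span of the other members.

**Lemma 3 (matching).** *Let $(u_i)$ and $(v_j)$ be finite lists in one vector space, with labels $p_i$ and $q_j$. Suppose that*

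$$u_i\in\operatorname{span}\{v_l: q_l\le p_i+\delta\},\qquad v_j\in\operatorname{span}\{u_k: p_k\le q_j+\delta\}\tag{2}$$

*for all $i$ and $j$. Sort the first list by increasing $p_i^1$ and the second by increasing $q_j^2$, breaking ties arbitrarily. Then, under the pairing (1),*

- *every indispensable $u_i$ has a partner $v_j$, and $p_i\le q_j+\delta$;*
- *every indispensable $v_j$ has a partner $u_i$, and $q_j\le p_i+\delta$.*

*Proof.* By (2), the lists have the same span. For each $l$, fix an expansion of $v_l$ as a sum of vectors $u_k$ with $p_k\le q_l+\delta$. Let $u_i$ be indispensable. By Lemma 1 it has a partner $v_j$.

Since $v_j\notin U_{i-1}$, the expansion of $v_j$ contains some $u_k$ with $k\ge i$. Hence

$$p_i^1\le p_k^1\le q_j^1+\delta.$$

Since $u_i\in U_{i-1}+V_j$ and $u_i$ is indispensable, $u_i$ occurs in the expansion of some $v_l$ with $l\le j$. Hence

$$p_i^2\le q_l^2+\delta\le q_j^2+\delta.$$

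For the second assertion, exchange the two lists and also the two coordinates. This leaves the pairing unchanged. ∎

## 3. Loops: proof of Proposition (a)

Write $\varphi,\psi$ also for the induced maps on homology.

**The diagram.** The first homology of a graph is its cycle space, so $H_1(X_{\ge a})$ and $H_1(X_{\le b})$ are subspaces of $H_1(X)$. Apply Lemma 2 to the filtrations $F_t=H_1(X_{\ge -t})$ and $G_t=H_1(X_{\le t})$. We get a basis of cycles $z_i$ with finite labels $p_i=(-a_i,b_i)$ such that

$$H_1(X_{\ge a})\cap H_1(X_{\le b})=\operatorname{span}\{z_i:[a_i,b_i]\subseteq[a,b]\}.\tag{3}$$

Here $a_i$ and $b_i$ are the minimum and maximum of $f$ on $z_i$.

The kernel of $H_1(X)\to H_1(X,X_{\ge s})$ is $H_1(X_{\ge s})$. Thus the map $H_1(X_{\le t})\to H_1(X,X_{\ge s})$ has rank $\#\{i: b_i\le t,\ a_i<s\}$. These ranks determine $\mathrm{ExDg}_1(f)$, so its bars are the intervals $[a_i,b_i]$. The length of a bar is the coordinate sum of its label.

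Choose a basis $(w_j)$ of $H_1(Y)$ with labels $q_j$ in the same way. Call a bar, and its basis cycle, *short* if its length is at most $4\delta$, and *long* otherwise.

**Step 1: the round trip.** *For every $z\in H_1(X)$, the class $z+\psi\varphi z$ is a sum of short basis cycles.*

Choose $\varepsilon>0$ so that no bar has length in $(4\delta,4\delta+\varepsilon]$. By (3), a closed path on which $f$ varies by at most $4\delta+\varepsilon$ represents a sum of short basis cycles.

By linearity we may assume that $z$ is represented by a closed path. Cut it into finitely many arcs $\gamma_k$, on each of which $f$ varies by at most $\varepsilon$. Join each cut point $x$ to $\psi\varphi x$ by a path as in (P2).

The arc $\gamma_k$, its image $\psi\varphi\gamma_k$ and the two joining paths form a closed path $\lambda_k$. On $\lambda_k$, the function $f$ stays within $2\delta$ of the interval $f(\gamma_k)$, so it varies by at most $4\delta+\varepsilon$. Each joining path is used twice, so $z+\psi\varphi z=\sum_k[\lambda_k]$. This proves the claim. The same holds in $Y$.

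**Step 2: glue.** Identify every cycle with its image, by forming

$$E=\big(H_1(X)\oplus H_1(Y)\big)\Big/\big\{(z+\psi w,\ \varphi z+w): z\in H_1(X),\ w\in H_1(Y)\big\}.$$

Let $u_i,v_j\in E$ be the images of $z_i,w_j$, with the same labels.

*These lists satisfy (2).* By (P1), the class $\varphi z_i$ lies in $H_1(Y_{\ge a_i-\delta})\cap H_1(Y_{\le b_i+\delta})$. By (3) for $Y$, it is a sum of cycles $w_l$ with $q_l\le p_i+\delta$. Its image in $E$ is $u_i$. The other half of (2) is symmetric.

*Long cycles give indispensable vectors.* Suppose $c\in H_1(X)$ maps to zero in $E$, so that $(c,0)=(z+\psi w,\varphi z+w)$ for some $z,w$. Then $w=\varphi z$ and $c=z+\psi\varphi z$. By Step 1, every linear relation among the $u_i$ therefore involves only short cycles. The same holds for the $v_j$.

**Step 3: sort and pair.** Apply Lemma 3, and discard the pairs in which both bars are short. Every long bar of either graph is matched.

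Consider a remaining pair $(i,j)$. By symmetry, assume that bar $i$ is at least as long as bar $j$. Then bar $i$ is long, so both coordinates of $p_i-q_j$ are at most $\delta$. Their sum is the difference of the two lengths, which is nonnegative. Hence both coordinates are also at least $-\delta$.

So corresponding endpoints differ by at most $\delta$, and we have a $(\delta,4\delta)$-matching. ∎

## 4. Branches: proof of Proposition (b)

In [BGW] this part is deduced from the algebraic stability theorem [CCGGO]. It also follows directly from Lemma 3.

Let $E$ now be the vector space whose basis is the disjoint union of the vertex sets of $X$ and $Y$. Let $F_t$ be spanned by the vertices $x\in X$ with $f(x)\le t$ and the vertices $y\in Y$ with $g(y)\le t-\delta$. By (P1) we can define

$$\pi_t\colon F_t\to H_0(X_{\le t}),\qquad x\mapsto[x],\quad y\mapsto[\psi y].$$

This map is onto, since every point can be moved down an edge to a vertex. It commutes with the maps induced by increasing $t$.

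Put $K_t=\ker\pi_t$. Both $F$ and $K$ are filtrations. For the right-continuity of $K$, note that $X_{\le t+\varepsilon}$ deformation retracts onto $X_{\le t}$ for small $\varepsilon$.

Apply Lemma 2 to $(F,K)$ to get a basis $(u_i)$ of $E$ with labels $p_i$. Then $H_0(X_{\le t})\cong F_t/K_t$ has the basis $\{u_i:p_i^1\le t<p_i^2\}$, compatibly with increasing $t$. So the labels are the points of $\mathrm{Dg}_0(f)$, together with some diagonal points.

Define $F'$, $\pi'$, $K'$ and a basis $(v_j)$ of $E$ with labels $q_j$ in the same way, with the roles of $X$ and $Y$ exchanged. Then $F_t\subseteq F'_{t+\delta}$, and

$$\pi'_{t+\delta}=\varphi\circ\pi_t\quad\text{on }F_t.$$

Indeed, both sides send a vertex $x$ to $[\varphi x]$. They send a vertex $y$ with $g(y)\le t-\delta$ to $[y]$ and $[\varphi\psi y]$ respectively, and these agree in $H_0(Y_{\le t+\delta})$ by (P2).

It follows that $K_t\subseteq K'_{t+\delta}$. Hence

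$$u_i\in F'_{p_i^1+\delta}\cap K'_{p_i^2+\delta}=\operatorname{span}\{v_l:q_l\le p_i+\delta\}.$$

Together with the symmetric statement, this is (2).

Every member of a basis is indispensable. Lemma 3 therefore gives a bijection in which partners satisfy both $p_i\le q_j+\delta$ and $q_j\le p_i+\delta$. In particular, infinite bars are matched with infinite bars. A bar matched with a diagonal point has length at most $2\delta$. Deleting the diagonal points leaves a $(\delta,2\delta)$-matching. ∎

This completes the proof of the Theorem.

## 5. Two complements

Neither of the following is needed for the Theorem.

### The constant 2 is optimal

Let $X$ consist of two edges joining a vertex at level $0$ to a vertex at level $4$. Let $Y=[0,4]$, with $g$ the identity. Take $\varphi=f$, and let $\psi$ be the level-preserving map onto one edge.

For points $x,x'\in X$ at levels $s\le t$, travelling through the bottom or the top vertex gives

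$$t-s\le d_f(x,x')\le\min(t,4-s)\le 2+\tfrac12(t-s).$$

The corresponding points of $Y$ are at distance $t-s$, so $d_{FD}\le1$. The extended diagrams are $\{[0,4]\}$ and $\varnothing$, and their bottleneck distance is $2$.

### The same bounds hold for $d_I$

For an open interval $I$, let $I^r$ be the interval enlarged by $r$ at each end. An *$\varepsilon$-interleaving* [dSMP] consists of maps of path components

$$\alpha_I\colon\pi_0f^{-1}(I)\to\pi_0g^{-1}(I^\varepsilon),\qquad \beta_I\colon\pi_0g^{-1}(I)\to\pi_0f^{-1}(I^\varepsilon).$$

They must be natural in $I$, and $\beta_{I^\varepsilon}\alpha_I$ and $\alpha_{I^\varepsilon}\beta_I$ must be induced by inclusion. The distance $d_I$ is the infimum of such $\varepsilon$.

By the Proposition, it suffices to construct a $\delta$-pair with $\delta=\varepsilon+\eta$ for every $\eta>0$. We choose the maps edge by edge, as in [BMW].

Subdivide $X$ so that $f$ varies by less than $\eta/2$ on each edge. For a vertex or closed edge $\sigma$, let $J_\sigma$ be the open $\eta/2$-neighbourhood of $f(\sigma)$. Send each vertex $v$ to a point of the component $\alpha_{J_v}[v]$. By naturality, both ends of an edge $e$ land in the component $\alpha_{J_e}[e]$. Send $e$ to a path joining them there.

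This defines a continuous map $\varphi$. By naturality again,

$$\varphi x\in\alpha_I[x]\quad\text{whenever }I\supseteq(f(x)-\eta,\ f(x)+\eta).$$

Define $\psi$ in the same way. Then (P1) holds.

For (P2), take $I=(f(x)-2\eta,\ f(x)+2\eta)$. The interval $I^\varepsilon$ contains the open $\eta$-neighbourhood of $g(\varphi x)$, so

$$\psi\varphi x\in\beta_{I^\varepsilon}[\varphi x]=\beta_{I^\varepsilon}\alpha_I[x].$$

The right side is the path component of $x$ in $f^{-1}\big((f(x)-2\delta,\ f(x)+2\delta)\big)$. With the symmetric statement, this gives (P2).

## 6. Comparison and credit

**The original proof.** For loops, [BGW] also begins with a special cycle basis and the round-trip statement of Step 1. It then proves range and height estimates using dominating cycles, changes basis, and shows that a submatrix has independent columns. It applies Hall's theorem in each direction and merges the two injections along augmenting paths. Lemma 3 and Steps 2–3 replace this whole sequence and give a better constant.

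**Bjerkevik's proof.** This route passes from functional distortion to interleavings [BMW], and then to block-decomposable modules [BoL]. It applies the matching theorem of [Bj], and returns to extended persistence through level set barcodes [CdSM].

One can remove these translations and run Bjerkevik's argument directly on cycle spaces. Even then it has three stages: a triangular-matrix rank estimate for every set of long bars, Hall's theorem in each direction, and a combinatorial argument merging the two injections. None of these stages occurs here. Rule (1) is symmetric, so it gives one matching that serves both diagrams, and its correctness is checked one pair at a time.

**The proof in [PCC].** That proof works with interleavings of smoothed Reeb graphs. It treats combinatorially generic graphs first and then removes genericity by approximation. We need neither smoothing nor a reduction to generic graphs.

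**Explicitness.** Our matching can be computed by Gaussian elimination. Botnan and Lesnick [BoL, Introduction] raised the possibility of reaching the optimal constants for block stability by explicit matchings. The construction above does this for Reeb graphs. It uses both maps, so it does not address their separate question about a single morphism.

**Ideas taken from or shared with earlier work.**

- Lemmas 1 and 2 are the classical Jordan–Hölder, or Bruhat, description of two flags.
- Step 1 is a shortened form of the subdivision argument in [BGW, Lemma 4.5], reproved in full above.
- The use of a size comparison to make a one-sided estimate two-sided, as in Step 3, also appears in [Bj].
- When both lists are bases, Lemma 3 gives the finitely generated case of the stability theorem for free two-parameter modules [BoL]. Allowing dependent lists is what makes the gluing usable.
- Explicit matchings for one-parameter modules go back to Bauer and Lesnick [BaL]. The closest relative of our sorting rule is due to Moy [M]. He proves the one-parameter isometry theorem by sorting one barcode by births and the other by deaths, and then matching pivots.
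- The common generating space in Section 4 is an instance of the compatible presentations of Lesnick [L] and Bjerkevik–Lesnick [BjL].

## References

- **[BaL]** U. Bauer and M. Lesnick, *Induced matchings and the algebraic stability of persistence barcodes*, J. Comput. Geom. 6(2) (2015), 162–191.
- **[BGW]** U. Bauer, X. Ge and Y. Wang, *Measuring distance between Reeb graphs*, Proc. SoCG 2014. Numbering refers to the full version, arXiv:1307.2839.
- **[BMW]** U. Bauer, E. Munch and Y. Wang, *Strong equivalence of the interleaving and functional distortion metrics for Reeb graphs*, Proc. SoCG 2015; arXiv:1412.6646.
- **[Bj]** H. B. Bjerkevik, *On the stability of interval decomposable persistence modules*, Discrete Comput. Geom. 66 (2021), 92–121; arXiv:1609.02086.
- **[BjL]** H. B. Bjerkevik and M. Lesnick, *$\ell^p$-distances on multiparameter persistence modules*, arXiv:2106.13589.
- **[BoL]** M. B. Botnan and M. Lesnick, *Algebraic stability of zigzag persistence modules*, Algebr. Geom. Topol. 18 (2018), 3133–3204; arXiv:1604.00655.
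- **[CCGGO]** F. Chazal, D. Cohen-Steiner, M. Glisse, L. Guibas and S. Oudot, *Proximity of persistence modules and their diagrams*, Proc. SoCG 2009.
- **[CdSM]** G. Carlsson, V. de Silva and D. Morozov, *Zigzag persistent homology and real-valued functions*, Proc. SoCG 2009.
- **[CEH]** D. Cohen-Steiner, H. Edelsbrunner and J. Harer, *Extending persistence using Poincaré and Lefschetz duality*, Found. Comput. Math. 9 (2009), 79–103.
- **[dSMP]** V. de Silva, E. Munch and A. Patel, *Categorified Reeb graphs*, Discrete Comput. Geom. 55 (2016), 854–906.
- **[L]** M. Lesnick, *The theory of the interleaving distance on multidimensional persistence modules*, Found. Comput. Math. 15 (2015), 613–650.
- **[M]** M. Moy, *Matrix algebra for persistence modules yields a proof of the isometry theorem*, arXiv:2608.18517 (2026).
- **[PCC]** M. Pegoraro, A. Conforti and M. Carrière, *Building confidence regions for Reeb graphs using the interleaving distance*, arXiv:2607.08458 (2026).
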